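\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\wh}{\widehat}
\newcommand{\Heis}{\mathcal H}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{Diag}

\begin{document}

\title[A short proof of the formula for homology gradients]{A short proof of
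the Grabowski--Schick formula for homology gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grabowski and Schick expressed the kernel gradients of certain matrices over
amenable group rings, in any characteristic other than $2$, as series of kernel
dimensions of finite matrices. We prove their formula by writing down one
injective linear map and computing the dimension of its domain. The argument
also applies to finite quotients of non-amenable groups, which answers a
question of theirs. We then obtain their three applications, with the same
numerical values, from a single construction which needs no Turing machines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Atiyah \cite{At} defined the $l^2$-Betti numbers of a covering and asked whether
they can be irrational. Building on the lamplighter computations in \cite{GZ}
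and \cite{DS}, Austin \cite{Au} showed that they can, and more explicit examples
were given in \cite{G1}, \cite{G2} and \cite{PSZ}, among others. All these
papers rely on group ring elements which break up into countably many finite
matrices.

When the deck transformation group is amenable, $l^2$-Betti numbers are limits
of normalized rational Betti numbers of finite complexes. With a field $\kk$ in
place of $\Q$ the limits still exist, and they are called \emph{$\kk$-homology
gradients}. The main theorem of Grabowski and Schick \cite[Theorem 4.1]{GS} says
that the method of finite matrices computes these gradients too, provided
$\chr(\kk)\neq2$. For characteristic $2$ see Neumann's thesis \cite{Ne}.

The purpose of this article is to give a short proof of that theorem, which is
Theorem~\ref{thm-tool} below. The proof in \cite{GS} starts with a F{\o}lner set
of a special shape in a semidirect product. It then constructs a partition of
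the dual group adapted to this set, chooses bases subordinate to the partition,
attaches an invariant subspace to each ``lovely triple'', determines which of
these subspaces coincide, shows that the remaining ones are independent, and
counts them. We keep the underlying plan, which is to find an invariant subspace
of small codimension, but none of these steps is needed. We choose one base
vertex for each finite matrix, so that nothing is counted twice, and we build
the subspace first and fit the F{\o}lner set around it afterwards. The only
preparation is the rank of an idempotent in the group ring of a finite group
(Lemma~\ref{lem-rank}).

Generating a block from one base projection is a known device. It goes back at
least to Dicks and Schick \cite{DS}, and in the form of matrix units it is used
by Ara and Goodearl \cite{AG} and by Ara and Claramunt
\cite[Proposition 3.11]{AC1}. The last paper is the closest to ours apart from
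\cite{GS}. It treats crossed products by $\Z$ over arbitrary fields, and uses
the blocks to construct a rank function. Our observation is that the same device
computes the F{\o}lner limit directly, for every amenable group.

In \cite{GS} the formula is combined with operators imported from \cite{G1} and
\cite{G2} to prove the following three theorems. We give self-contained proofs
of them in Section~\ref{sec-app}.

\begin{theorem}\label{thm-all}
For every real $\beta\ge0$ there is a normal covering of a finite CW-complex,
with solvable deck transformation group, whose third $\kk$-homology gradient is
$\beta$ whenever $\chr(\kk)\ne2$.
\end{theorem}

\begin{theorem}\label{thm-theta}
There is a finite CW-complex with residually finite metabelian fundamental group
whose universal covering has third $\kk$-homology gradient
\begin{equation}\label{eq-theta}
\frac1{64}-\frac18\sum_{k=1}^\infty\frac1{2^{k^2+4k+6}}
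\end{equation}
whenever $\chr(\kk)\neq2$.
\end{theorem}

This number is irrational, since its binary expansion is not eventually
periodic. For the last statement let $p$ be an odd prime and let $o$ be the
order of $2$ modulo $p$. Let $R$ consist of those $x\in\{2,\dots,p+1\}$ which
are congruent to a power of $2$ modulo $p$, and for $x\in R$ let $r(x)\ge 0$ be
the least exponent of such a power.

\begin{theorem}\label{thm-char}
There is a finite CW-complex with residually finite metabelian fundamental group
whose universal covering has third $\kk$-homology gradient
\begin{equation}\label{eq-char}
1344\left(\frac{47}{64}+\frac1{128}\cdot\frac1{2^o-1}
+\frac1{64}\cdot\frac{2^p}{2^p-1}\cdot\frac{2^o}{2^o-1}
\sum_{x\in R}2^{-x-r(x)}\right)
\end{equation}
whenever $\chr(\kk)=p>2$. Infinitely many values occur as $p$ varies.
\end{theorem}

\begin{remarks}
\begin{enumerate}[(i),wide]
\item Amenability enters only in the last lines of the proof of
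Theorem~\ref{thm-tool}. As a result, the formula also holds along any residual
chain of any residually finite group (Corollary~\ref{cor-quot}). This settles
the test cases for approximation proposed in \cite[Remarks 4.2(ii)]{GS}.

\item We use three outside results: the Ornstein--Weiss lemma, which is part of
the definition of the gradients, and two classical theorems on metabelian
groups, which are stated in Section~\ref{sec-app} and used only there. No lemma
of \cite{GS}, \cite{G1} or \cite{G2} is assumed.
\end{enumerate}
\end{remarks}

\section{Motivation -- the lamplighter group}\label{sec-mot}

We begin with the example of \cite{DS}, which will also be the building block
for the applications. Let $C_2$ be the group of order $2$ and let
$L=C_2\wr\Z$. It is generated by $t$ and commuting involutions $c_j$, $j\in\Z$,
with $tc_jt^{-1}=c_{j+1}$. The idempotents $e_j=\frac12(1+c_j)$ can be viewed as
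independent fair $\{0,1\}$-valued random variables. Put
\[
s=te_0,\qquad s^*=t^{-1}e_1,
\]
and for $1\le k\le n$ put
\[
q(n,k)=(1-e_k)\,e_{k-1}\cdots e_{k-n+1}\,(1-e_{k-n}).
\]
This is the event that the first zero in a positive position is at $k$, and the
last zero in a non-positive position is at $k-n$. These events are pairwise
disjoint, $q(n,k)$ has probability $2^{-n-1}$, and the probabilities add up to
$\sum_n n2^{-n-1}=1$. Moreover $q(n,k)=t^{k-1}q(n,1)t^{1-k}$, and
\begin{equation}\label{eq-tower}
e_0\,q(n,k)=\begin{cases}q(n,k)&k<n,\\0&k=n,\end{cases}\qquad
e_1\,q(n,k)=\begin{cases}q(n,k)&k>1,\\0&k=1.\end{cases}
\end{equation}

Fix $n$ and let $u_k=t^{k-1}q(n,1)$ for $1\le k\le n$, and $u_0=u_{n+1}=0$. By
\eqref{eq-tower} we have $su_k=u_{k+1}$ and $s^*u_k=u_{k-1}$ for $1\le k\le n$.
Thus every non-zero vector $v$ in the image of $q(n,1)$ gives a copy
$u_1v,\dots,u_nv$ of a path with $n$ vertices, on which $s+s^*$ acts as the
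adjacency matrix. That matrix has a one-dimensional kernel for odd $n$, and
trivial kernel for even $n$. The image of $q(n,1)$ has relative dimension
$2^{-n-1}$, so the kernel of $s+s^*$ ought to have relative dimension
$\sum_{n\text{ odd}}2^{-n-1}=\frac13$. The proof of Theorem~\ref{thm-tool} is
this computation, with $v$ restricted to a F{\o}lner set.

\section{Definitions and preliminaries}\label{sec-def}

Throughout, $\kk$ is a field with $\chr(\kk)\neq2$, and $D=\Z[\frac12]$. An
element of a group ring over $D$ and its image in the group ring over $\kk$ are
denoted by the same letter. Matrices act on columns by left multiplication. For
a set $\Phi$ we write $\kk[\Phi]$ for the vector space with basis $\Phi$, and we
let $\N_+=\{1,2,\dots\}$.

Let $\La$ be a countable amenable group. A \emph{F{\o}lner sequence} consists of
non-empty finite sets $\Phi_j\subset\La$ with
$|E\Phi_j\smallsetminus\Phi_j|=o(|\Phi_j|)$ for each finite $E\subset \La$. If
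$E$ is finite and non-empty, then
\begin{equation}\label{eq-folner}
(E\Phi_j)\text{ is a F{\o}lner sequence, and }|E\Phi_j|/|\Phi_j|\to1,
\end{equation}
because $|\Phi_j|\le|E\Phi_j|\le|E'E\Phi_j|\le(1+o(1))|\Phi_j|$ for each finite
$E'\ni1$.

For an $a\times b$ matrix $T$ over $\kk[\La]$, let
$T_\Phi\colon\kk[\Phi]^b\to\kk[\Phi]^a$ be the map which applies $T$ and then
discards the coefficients outside $\Phi$. The \emph{kernel gradient} of $T$ is
\[
\dim_{\kk[\La]}\ker T=\lim_{j\to\infty}\frac{\dim_\kk\ker T_{\Phi_j}}{|\Phi_j|}.
\]

Consider a normal covering of a finite CW-complex, with deck transformation
group $\La$ acting on the right. Choose one lift of each cell, and let $S_0$ be
the smallest subcomplex containing these lifts. The \emph{$i$-th $\kk$-homology
gradient} is $\lim_j\dim_\kk H_i(S_0\Phi_j;\kk)/|\Phi_j|$. Both limits exist and
are independent of the choices, by the Ornstein--Weiss lemma \cite{OW}.

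\subsection{Projections}

Let $A$ be a countable direct sum of copies of $C_2$, let
$X=\operatorname{Hom}(A,\{\pm1\})$, and let $\mu$ be the Haar probability
measure on $X$. Extending characters linearly, we regard $f\in D[A]$ as a
function $\wh f\colon X\to D$. The map $f\mapsto\wh f$ is an injective ring
homomorphism. A \emph{projection} is an idempotent $p\in D[A]$. Projections $p$
and $q$ are \emph{orthogonal} if $pq=0$. We put
$\mu(p)=\mu(\supp\wh p\,)=\int\wh p\,d\mu$. This is the coefficient of the
neutral element in $p$, so it is preserved by automorphisms of $A$.

\begin{lemma}\label{lem-rank}
Let $F\subset A$ be a finite subgroup, let $p\in D[F]$ be a projection, and let
$F$ act freely on a finite set $\Phi$. Then
$\dim_\kk p\,\kk[\Phi]=\mu(p)|\Phi|$.
\end{lemma}

\begin{proof}
By splitting $\Phi$ into orbits we may assume $\Phi=F$. For a character $\chi$
of $F$ let $e_\chi=|F|^{-1}\sum_{a\in F}\chi(a)a$. These are orthogonal
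projections with $\mu(e_\chi)=1/|F|$, and each $e_\chi\kk[F]=\kk e_\chi$ is a
line. The projection $p$ is a sum of distinct $e_\chi$, and there must be
$\mu(p)|F|$ of them.
\end{proof}

\subsection{$T$-graphs}

The following notions are from \cite{GS}. Let a group $\Ga$ act on $A$ by
automorphisms, and for $\ga\in\Ga$ and $q\in D[A]$ write
$\ga.q=\ga q\ga^{-1}$. Let $T_1,\dots,T_l\in D[\Ga\ltimes A]$. We fix an
expression of each $T_k$ as a finite sum of \emph{terms} $\ga f$, with
$\ga\in\Ga$ and $f\in D[A]$.

A \emph{$(T_1,\dots,T_l)$-graph} is a non-empty finite set $G$ of pairwise
orthogonal non-zero projections such that, for each $q\in G$ and each term
$\ga f$ of any $T_k$,
\begin{enumerate}[(a)]
\item $\wh f$ takes a single value $\langle f,q\rangle$ on $\supp\wh q$, that
is, $fq=\langle f,q\rangle q$;
\item if $\langle f,q\rangle\ne0$ then $\ga.q\in G$.
\end{enumerate}
In the situation of (b) we draw an edge from $q$ to $\ga.q$ with label $\ga$.
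A path may also use this edge backwards, with label $\ga^{-1}$. The label of a
path is the product of the labels of its steps, from right to left. So a path
from $q$ with label $\ga$ ends at $\ga.q$. We call $G$ \emph{simply-connected}
if any two vertices are joined by a path and every closed path has trivial
label.

Denote by $[q]$, $q\in G$, the basis vectors of $\kk[G]$. The \emph{adjacency
operator} $M(G,T_k)$ on $\kk[G]$ is given by
\begin{equation}\label{eq-adj}
M(G,T_k)[q]=\sum_{\text{terms }\ga f\text{ of }T_k}\langle f,q\rangle\,[\ga.q],
\end{equation}
where summands with $\langle f,q\rangle=0$ are omitted. Put
$\mu(G)=\sum_{q\in G}\mu(q)$. A finite or infinite sequence of graphs
$G_1,G_2,\dots$ is \emph{exhausting} if vertices of different graphs are
orthogonal and $\sum_i\mu(G_i)=1$.

\subsection{Basic properties of kernel gradients}

These standard facts are needed for the applications, but not for the proof of
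Theorem~\ref{thm-tool}. For an $a\times b$ matrix $T$ over $\kk[\La]$ let
\[
K(T,\Phi)=\{v\in\kk[\Phi]^b\colon Tv=0\}.
\]

\begin{lemma}\label{lem-basic}
\begin{enumerate}[(i),wide]
\item $\dim_{\kk[\La]}\ker T=\lim_j\dim_\kk K(T,\Phi_j)/|\Phi_j|$.
\item The kernel gradient is additive on block sums, and it does not change when
$T$ is multiplied on either side by an invertible matrix.
\item For $h\in\La$, the kernel gradient of $1-h$ is $1$ if $h=1$, and $0$ if
$h$ has infinite order.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let the finite set $E$ support all entries of $T$. Then $T$ maps
$\ker T_\Phi$ into $\kk[E\Phi\smallsetminus\Phi]^a$, with kernel $K(T,\Phi)$.

(ii) Additivity is clear. Let $U$ and $V$ be invertible, and let $E$ support the
entries of $V$. Then $V$ embeds $K(UTV,\Phi)$ in $K(T,E\Phi)$. By (i) and
\eqref{eq-folner}, the gradient of $UTV$ is at most that of $T$. The reverse
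inequality follows by symmetry.

(iii) If $h$ has infinite order then $1-h$ is injective on $\kk[\La]$.
\end{proof}

\begin{lemma}[cf.\ \cite{Ec}]\label{lem-cw}
Let $\La$ be a finitely generated amenable group and let $T$ be an $a\times b$
matrix over $D[\La]$. There is a normal covering of a finite CW-complex, with
deck transformation group $\La$, whose third $\kk$-homology gradient is
$\dim_{\kk[\La]}\ker T$ for all $\kk$. If $\La$ is finitely presented, the
covering can be chosen universal.
\end{lemma}

\begin{proof}
Multiplying by a power of $2$, we may assume that $T$ is integral. Take a finite
connected complex of dimension at most $2$ whose fundamental group maps onto
$\La$, isomorphically if $\La$ is finitely presented. Wedge it with $a$
two-spheres. In the $\La$-covering, the lifts of the spheres span a summand
$\Z[\La]^a$ of the group of cellular $2$-chains, and every element of this
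summand is represented by a map from $S^2$. Represent the $b$ columns of $T$ in
this way, project the maps to the base, and attach $3$-cells along them. The
third boundary map of the resulting covering is $T$, so for the corresponding
lifts of the $3$-cells we have $H_3(S_0\Phi;\kk)=K(T,\Phi)$.
\end{proof}

\section{Computational tool}\label{sec-tool}

\begin{theorem}\label{thm-tool}
Let $\La$ be a countable amenable group containing $\Ga\ltimes A$. Let
$T_1,\dots,T_l\in D[\Ga\ltimes A]$, and let $G_1,G_2,\dots$ be an exhausting
sequence of simply-connected $(T_1,\dots,T_l)$-graphs. Write $T$ for the column
with entries $T_1,\dots,T_l$, and $M_i$ for the column with entries
$M(G_i,T_1),\dots,M(G_i,T_l)$. Then
\begin{equation}\label{eq-tool}
\dim_{\kk[\La]}\ker T=\sum_i\frac{\mu(G_i)}{|G_i|}\,\dim_\kk\ker M_i.
\end{equation}
\end{theorem}

\begin{remarks}
\begin{enumerate}[(i),wide]
\item The theorem of Grabowski and Schick is the case $\La=\Ga\ltimes A$.
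Allowing a larger group costs nothing, and it saves us a lemma on passing to
subgroups.

\item Simple connectivity refers to the edges of all the $T_k$ together. This is
left implicit in \cite{GS}, where the proof is written for $l=1$, but it is
necessary. Let $A=\langle c\rangle\times\langle c'\rangle\cong C_2^2$ and
$\Ga=\langle\ga\rangle\times\langle z\rangle\cong C_2\times\Z$, where $\ga$
swaps $c$ and $c'$, and $z$ acts trivially. Put $p=\frac14(1+c)(1-c')$,
$q=\ga.p$, $T_1=\ga p-q$ and $T_2=z\ga p-q$. The graphs $\{p,q\}$ and
$\{1-p-q\}$ are simply-connected for each $T_k$ separately, and the right side
of \eqref{eq-tool} is $\frac34$. But $T_1v=T_2v=0$ holds exactly when $pv=qv=0$,
so the left side is $\frac12$.
\end{enumerate}
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{thm-tool}]
Choose a vertex $p_i$ in each $G_i$. For $q\in G_i$ let $\ga_q$ be the label of
a path from $p_i$ to $q$. It does not depend on the path, since $G_i$ is
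simply-connected. As $q=\ga_q.p_i$, we have $\mu(G_i)=|G_i|\mu(p_i)$. Put
\[
u_q=\ga_qp_i=q\ga_q .
\]
For a term $\ga f$ we get $\ga f\,u_q=\langle f,q\rangle\,\ga\ga_qp_i$. If
$\langle f,q\rangle\neq0$, then $\ga\ga_q$ is the label of a path from $p_i$ to
$\ga.q$, so $\ga\ga_qp_i=u_{\ga.q}$. Therefore
\begin{equation}\label{eq-key}
T_k\,u_q=\sum_{\text{terms }\ga f\text{ of }T_k}\langle f,q\rangle\,u_{\ga.q}.
\end{equation}

Fix $N$, and put
\[
\mu_N=\sum_{i\le N}\mu(G_i),\qquad
\kappa_N=\sum_{i\le N}\mu(p_i)\dim_\kk\ker M_i .
\]
Let $F\subset A$ be a finite subgroup with $p_1,\dots,p_N\in D[F]$, and let
$\Si=\{\ga_q\colon q\in G_1\cup\dots\cup G_N\}$. For a finite set
$\Phi\subset\La$ with $F\Phi=\Phi$, consider the linear map
\[
J\colon\ \bigoplus_{i\le N}\kk[G_i]\otimes p_i\kk[\Phi]\ \longrightarrow\
\kk[\Si\Phi],\qquad [q]\otimes v\ \longmapsto\ u_qv=\ga_qv .
\]
It is injective. Indeed, on $[q]\otimes p_i\kk[\Phi]$ it is multiplication by
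the group element $\ga_q$, with values in $q\,\kk[\La]$, and the spaces
$q\,\kk[\La]$ are independent because the $q$ are orthogonal idempotents.

Let $W$ be the image of $J$. Comparing \eqref{eq-key} with \eqref{eq-adj}, we
see that each $T_k$ preserves $W$, and acts on the $i$-th summand as
$M(G_i,T_k)\otimes1$. By Lemma~\ref{lem-rank}, that summand consists of
$\mu(p_i)|\Phi|$ copies of $\kk[G_i]$. Hence $W$ has dimension $\mu_N|\Phi|$,
and the kernel of $T$ on $W$ has dimension $\kappa_N|\Phi|$. Since $T_{\Si\Phi}$
agrees with $T$ on $W$, we obtain
\begin{equation}\label{eq-squeeze}
\kappa_N|\Phi|\ \le\ \dim_\kk\ker T_{\Si\Phi}\ \le\
\kappa_N|\Phi|+\bigl(|\Si\Phi|-\mu_N|\Phi|\bigr),
\end{equation}
the bracket being the codimension of $W$.

Now take any F{\o}lner sequence $(\Phi_j)$ in $\La$, set $\Phi=F\Phi_j$, and
divide by $|\Si\Phi|$. By \eqref{eq-folner}, in the limit we get
\[
\kappa_N\le\dim_{\kk[\La]}\ker T\le\kappa_N+1-\mu_N .
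\]
As $N$ grows, $\mu_N$ tends to $1$ and $\kappa_N$ tends to the right side of
\eqref{eq-tool}.
\end{proof}

The map $J$ gives two further results with no new work.

\begin{corollary}\label{cor-quot}
Keep the hypotheses of Theorem~\ref{thm-tool}, except for amenability. Let
$\Delta_1\supset\Delta_2\supset\cdots$ be finite-index normal subgroups of $\La$
with trivial intersection. Then the dimension of the kernel of $T$ on
$\kk[\La/\Delta_j]$, divided by $[\La:\Delta_j]$, converges to the right side of
\eqref{eq-tool}.
\end{corollary}

\begin{proof}
Fix $N$ and $F$ as above. For large $j$ the group $F$ acts freely on
$\La/\Delta_j$. Define $J$ with $\La/\Delta_j$ in place of both $\Phi$ and
$\Si\Phi$. Then \eqref{eq-squeeze} shows that the normalized dimension lies
between $\kappa_N$ and $\kappa_N+1-\mu_N$.
\end{proof}

For the applications we allow coefficients in a second countable amenable group
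$H$. Let $P$ be an $a\times b$ matrix of polynomials in $l$ non-commuting
variables. The coefficients lie in $D[H]$ and commute with the variables.
Substituting $T_1,\dots,T_l$ gives a matrix $P(T)$ over $D[\La\times H]$.
Substituting $M(G_i,T_1),\dots,M(G_i,T_l)$ gives an $a|G_i|\times b|G_i|$ matrix
$P(G_i)$ over $\kk[H]$.

\begin{corollary}\label{cor-coeff}
Under the hypotheses of Theorem~\ref{thm-tool} we have
\[
\dim_{\kk[\La\times H]}\ker P(T)
=\sum_i\frac{\mu(G_i)}{|G_i|}\,\dim_{\kk[H]}\ker P(G_i).
\]
\end{corollary}

\begin{proof}
The map $J$ splits $(W\otimes\kk[H])^b$ into $\mu(p_i)|\Phi|$ copies of
$(\kk[G_i]\otimes\kk[H])^b$ for each $i\le N$, and $P(T)$ acts on these copies
as $P(G_i)$. For a finite set $\Theta\subset H$, counting the codimension of
$(W\otimes\kk[\Theta])^b$ in $\kk[\Si\Phi\times\Theta]^b$ gives
\begin{multline*}
0\le\dim_\kk K\bigl(P(T),\Si\Phi\times\Theta\bigr)
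-\sum_{i\le N}\mu(p_i)|\Phi|\dim_\kk K\bigl(P(G_i),\Theta\bigr)\\
\le b\,\bigl(|\Si\Phi|-\mu_N|\Phi|\bigr)|\Theta| .
\end{multline*}
Let $\Phi=F\Phi_j$ as before, and let $\Theta$ run through a F{\o}lner sequence
in $H$. The sets $\Si\Phi\times\Theta$ then form a F{\o}lner sequence in
$\La\times H$. Divide by their size, apply Lemma~\ref{lem-basic}(i), and let $N$
grow.
\end{proof}

\section{Applications}\label{sec-app}

Fix $d\ge1$ and a countable amenable group $H$. For
$n=(n_1,\dots,n_d)\in\N_+^d$ put $|n|=n_1+\dots+n_d$. A \emph{word} is a
function $w(n)$ given by a non-empty finite product of factors of the forms $C$
and $B^{n_j}$. Here $1\le j\le d$, and the various $B$ and $C$ are square
matrices over $D[H]$, all of one size, which do not depend on $n$. All three
theorems will follow from the next proposition by a choice of words.

\begin{proposition}\label{prop-word}
Let $\La$ be a countable amenable group containing $L^d$. For every word $w$
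there is a matrix $U$ over $D[\La\times H]$ such that, for all $\kk$,
\[
\dim_{\kk[\La\times H]}\ker U
=\sum_{n\in\N_+^d}2^{-|n|-d}\,\dim_{\kk[H]}\ker\bigl(1-w(n)\bigr).
\]
\end{proposition}

To prove it, let $s_j$, $s_j^*$ and $q_j(\cdot,\cdot)$ be the elements of
Section~\ref{sec-mot} in the $j$-th factor of $L^d$, and put
\[
G_n=\{q_1(n_1,k_1)\cdots q_d(n_d,k_d)\colon\ 1\le k_j\le n_j\}.
\]
By \eqref{eq-tower} this is an $(s_1,s_1^*,\dots,s_d,s_d^*)$-graph, with
$\Ga=\Z^d$. We identify it with the box of points $k=(k_1,\dots,k_d)$. The
adjacency operators of $s_j$ and $s_j^*$ respectively raise and lower $k_j$ by
one, and give $0$ if this leads out of the box. Every path from $k$ to $k'$ has
label $k'-k\in\Z^d$, so $G_n$ is simply-connected. By Section~\ref{sec-mot} the
graphs $G_n$ are exhausting, and $\mu(G_n)/|G_n|=2^{-|n|-d}$.
Proposition~\ref{prop-word} now follows from Corollary~\ref{cor-coeff},
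Lemma~\ref{lem-basic}(ii), and the following lemma, which we prove in
Section~\ref{sec-lin}.

\begin{lemma}\label{lem-lin}
For every word $w$ there is a matrix $P$ of polynomials in $2d$ variables, with
coefficients in $D[H]$, with the following property. For all $n$ and $\kk$, the
matrix $P(G_n)$ becomes $\diag(1-w(n),1,\dots,1)$ after multiplication on both
sides by invertible matrices over $\kk[H]$.
\end{lemma}

Let $\Heis=\langle x,y\rangle$ be the integral Heisenberg group. It is finitely
presented and metabelian, and $z=xyx^{-1}y^{-1}$ is central of infinite order.
For Theorems~\ref{thm-theta} and~\ref{thm-char} we need two classical facts.
Every finitely generated metabelian group embeds in a finitely presented
metabelian group \cite{Ba}, and every finitely generated metabelian group is
residually finite \cite{Ha}. As in \cite{GLSZ} and \cite{GS}, we fix a finitely
presented metabelian group $\bar L$ containing $L$. The groups
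$\bar L^3\times\Heis$ and $\bar L^2$ are then finitely presented, metabelian and
residually finite. By Lemma~\ref{lem-cw}, it suffices in each case to find a
matrix with the required kernel gradient.

\subsection{Proof of Theorem~\ref{thm-all}}

Choose a positive integer $m\ge2\beta$ and a set $I\subset\N_+$ with
$\beta/m=\sum_{n\in I}2^{-n-1}$. We encode $I$ in a group by a trick of
B.~H.~Neumann and H.~Neumann \cite{NN}. Let $\Heis^\Z$ be the group of all
functions $\Z\to\Heis$, and let $\sigma$ be the generator of $\Z$ in
$\Z\ltimes\Heis^\Z$, acting by the shift to the right. Let $g\in\Heis^\Z$ be $x$
at $0$ and trivial elsewhere. Let $h\in\Heis^\Z$ be trivial on $I$ and $y$
elsewhere. The group $H=\langle\sigma,g,h\rangle$ is solvable. The word
\[
w(n)=(\sigma^ng\sigma^{-n})\,h\,(\sigma^ng^{-1}\sigma^{-n})\,h^{-1}
\]
is trivial if $n\in I$. Otherwise it is $z$ at $n$ and trivial elsewhere, so it
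has infinite order. By Lemma~\ref{lem-basic}(iii), Proposition~\ref{prop-word}
with $d=1$ gives a matrix over $D[L\times H]$ with kernel gradient $\beta/m$.
Take the block sum of $m$ copies. \qed

\subsection{Proof of Theorem~\ref{thm-theta}}

Let $\theta=\sum_{m\ge3}2^{-m^2}$. Since $k^2+4k+6=(k+2)^2+2$, the number
\eqref{eq-theta} equals $\frac1{64}-\frac\theta{32}$.

Take $d=3$, $\La=\bar L^3$ and $H=\Heis$. We have
$z^{n_in_j}=x^{n_i}y^{n_j}x^{-n_i}y^{-n_j}$, and similarly for the inverse.
Hence $z^{Q(n)}$ is a word for every integer polynomial $Q$ of degree at most
$2$. By Proposition~\ref{prop-word} and Lemma~\ref{lem-basic}(iii), the number
$\sum_{Q(n)=0}2^{-|n|-3}$ is then the kernel gradient of a matrix over
$D[\La\times H]$, for all $\kk$.

First let $Q(n)=m^2-m+2n_1+1-n_3$, where $m=n_1+n_2-1$. Its zeros in $\N_+^3$
correspond to the pairs $(m,n_1)$ with $1\le n_1\le m$, and at such a zero
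$|n|+3=m^2+2n_1+5$. The resulting gradient is
\[
\sum_{m\ge1}\sum_{n_1=1}^m2^{-m^2-2n_1-5}
=\frac1{96}\sum_{m\ge1}\bigl(2^{-m^2}-2\cdot2^{-(m+1)^2}\bigr)
=\frac1{96}\Bigl(\frac7{16}-\theta\Bigr).
\]
Next, $Q(n)=n_1-6$ gives the gradient $\frac1{512}$. The block sum of three
copies of the first matrix and one copy of the second has gradient
$\frac7{512}-\frac\theta{32}+\frac1{512}=\frac1{64}-\frac\theta{32}$. \qed

\subsection{Proof of Theorem~\ref{thm-char}}

As in \cite{G2} and \cite{GS}, we compare an integer with a power of $2$. Let
\[
Z(\kk)=\sum_{\substack{a\ge0,\ b\ge1\\2^a=b\text{ in }\kk}}2^{-a-b}.
\]
Suppose $\chr(\kk)=p>2$. The pairs with $b=1$ are $(oi,1)$, and the other pairs
are $(r(x)+oi,\ x+pj)$, where $x\in R$ and $i,j\ge0$. So
\[
Z(\kk)=\frac12+\frac12\cdot\frac1{2^o-1}
+\frac{2^p}{2^p-1}\cdot\frac{2^o}{2^o-1}\sum_{x\in R}2^{-x-r(x)},
\]
and \eqref{eq-char} equals $\frac{1953}2+21\,Z(\kk)$.

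Take $d=2$, $\La=\bar L^2$ and $H$ trivial, and let
\[
w(n)=\begin{pmatrix}\frac12&0\\0&\frac12\end{pmatrix}^{n_1}
\begin{pmatrix}1&1\\0&1\end{pmatrix}^{n_2}
\begin{pmatrix}0&0\\2&0\end{pmatrix}
=2^{1-n_1}\begin{pmatrix}n_2&0\\1&0\end{pmatrix}.
\]
The kernel of $1-w(n)$ is a line if $2^{n_1-1}=n_2$ in $\kk$, and it is trivial
otherwise. So Proposition~\ref{prop-word} gives a matrix with gradient
$Z(\kk)/8$. The constant $1\times1$ word $1$ gives a matrix with gradient
$\frac14$. The block sum of $168$ copies of the first and $3906$ copies of the
second has gradient $21\,Z(\kk)+\frac{1953}2$.

Finally, $Z(\mathbb F_p)>Z(\Q)$ because of the pair $(a,b)=(0,p+1)$, while
$Z(\mathbb F_p)\to Z(\Q)$ as $p\to\infty$ by dominated convergence. Hence
infinitely many values occur. \qed

\section{Linear algebra computations}\label{sec-lin}

The proof below uses geometric series in a nilpotent shift, as in \cite{AG}, and
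the familiar linearization trick which goes back to Higman \cite{Hi}.

\begin{proof}[Proof of Lemma~\ref{lem-lin}]
Write $S_j$ and $S_j^*$ for the adjacency operators of $s_j$ and $s_j^*$ on
$G_n$. They are nilpotent and commute with the matrices $B$ and $C$ in $w$. The
operator $O=\prod_j(1-S_jS_j^*)$ is the projection onto the corner
$(1,\dots,1)$ of the box, and $1-S_j^*S_j$ is the projection onto the face
$k_j=n_j$. We claim that
\begin{equation}\label{eq-power}
B^{n_j}O=O\cdot(1-S_j^*)^{-1}\cdot B(1-S_j^*S_j)\cdot(1-BS_j)^{-1}\cdot O .
\end{equation}
Indeed, let $[k]$ denote the vertex with $k_j=k$ and all other coordinates equal
to $1$. Applied from right to left, the factors act by
\[
[1]\otimes v\ \mapsto\ \sum_{k=1}^{n_j}[k]\otimes B^{k-1}v\ \mapsto\
[n_j]\otimes B^{n_j}v\ \mapsto\ \sum_{k=1}^{n_j}[k]\otimes B^{n_j}v\ \mapsto\
[1]\otimes B^{n_j}v .
\]

The operator $w(n)O$ is the product of the operators $CO$ and $B^{n_j}O$
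corresponding to the factors of $w$. So \eqref{eq-power} gives
\[
w(n)O=Z_1\cdots Z_m,\qquad Z_i=Y_i^{-1}X_i .
\]
Here $X_i$ and $Y_i$ are matrices of polynomials in the $S_j$ and $S_j^*$, the
polynomials depend on neither $n$ nor $\kk$, and each $Y_i$ is one of the
invertible matrices $1$, $1-S_j^*$, $1-BS_j$. Let $P$ be the block matrix of
polynomials which describes the map
\[
(v_1,\dots,v_m)\longmapsto(Y_iv_i-X_iv_{i+1})_{1\le i\le m},
\qquad\text{where }v_{m+1}=v_1 .
\]
After we multiply the $i$-th block row by $Y_i^{-1}$, the components of this map
are $y_i=v_i-Z_iv_{i+1}$. Passing to the variables $v_1,y_2,\dots,y_m$ is a
triangular invertible substitution, and in these variables
\[
y_1=(1-Z_1\cdots Z_m)v_1-\sum_{i=2}^mZ_1\cdots Z_{i-1}\,y_i .
\]
Row operations remove the sum and leave $\diag(1-w(n)O,1,\dots,1)$. Finally,
$1-w(n)O$ is $1-w(n)$ at the corner of the box and the identity at all other
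vertices.
\end{proof}

\begin{thebibliography}{GLSZ}

\bibitem[AC]{AC1} P.~Ara and J.~Claramunt, \emph{Sylvester matrix rank functions
on crossed products}, Ergodic Theory Dynam. Systems \textbf{40} (2020);
arXiv:1902.06476.

\bibitem[AG]{AG} P.~Ara and K.~R.~Goodearl, \emph{The realization problem for
some wild monoids and the Atiyah problem}, Trans. Amer. Math. Soc. \textbf{369}
(2017).

\bibitem[At]{At} M.~F.~Atiyah, \emph{Elliptic operators, discrete groups and von
Neumann algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem[Au]{Au} T.~Austin, \emph{Rational group ring elements with kernels
having irrational dimension}, Proc. London Math. Soc. \textbf{107} (2013);
arXiv:0909.2360.

\bibitem[Ba]{Ba} G.~Baumslag, \emph{Subgroups of finitely presented metabelian
groups}, J. Austral. Math. Soc. \textbf{16} (1973), 98--110.

\bibitem[DS]{DS} W.~Dicks and T.~Schick, \emph{The spectral measure of certain
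elements of the complex group ring of a wreath product}, Geom. Dedicata
\textbf{93} (2002), 121--137.

\bibitem[Ec]{Ec} B.~Eckmann, \emph{Introduction to $\ell_2$-methods in
topology}, Israel J. Math. \textbf{117} (2000), 183--219.

\bibitem[G1]{G1} {\L}.~Grabowski, \emph{On Turing dynamical systems and the
Atiyah problem}, Invent. Math. \textbf{198} (2014); arXiv:1004.2030.

\bibitem[G2]{G2} {\L}.~Grabowski, \emph{Irrational $l^2$-invariants arising from
the lamplighter group}, Groups Geom. Dyn. \textbf{10} (2016); arXiv:1009.0229.

\bibitem[GS]{GS} {\L}.~Grabowski and T.~Schick, \emph{On computing homology
gradients over finite fields}, arXiv:1410.1693.

\bibitem[GLSZ]{GLSZ} R.~I.~Grigorchuk, P.~Linnell, T.~Schick and A.~\.Zuk,
\emph{On a question of Atiyah}, C. R. Acad. Sci. Paris S\'er. I Math.
\textbf{331} (2000), 663--668.

\bibitem[GZ]{GZ} R.~I.~Grigorchuk and A.~\.Zuk, \emph{The lamplighter group as a
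group generated by a 2-state automaton, and its spectrum}, Geom. Dedicata
\textbf{87} (2001), 209--244.

\bibitem[Ha]{Ha} P.~Hall, \emph{On the finiteness of certain soluble groups},
Proc. London Math. Soc. (3) \textbf{9} (1959), 595--622.

\bibitem[Hi]{Hi} G.~Higman, \emph{The units of group-rings}, Proc. London Math.
Soc. (2) \textbf{46} (1940), 231--248.

\bibitem[NN]{NN} B.~H.~Neumann and H.~Neumann, \emph{Embedding theorems for
groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem[Ne]{Ne} J.~Neumann, \emph{On an analogue of $L^2$-Betti numbers for
finite field coefficients and a question of Atiyah}, doctoral thesis,
G\"ottingen, 2016.

\bibitem[OW]{OW} D.~S.~Ornstein and B.~Weiss, \emph{Entropy and isomorphism
theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987),
1--141.

\bibitem[PSZ]{PSZ} M.~Pichot, T.~Schick and A.~\.Zuk, \emph{Closed manifolds
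with transcendental $L^2$-Betti numbers}, arXiv:1005.1147.

\end{thebibliography}

\end{document}
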